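\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Ab}{\mathbb{A}}
\newcommand*{\Vb}{\mathbf{V}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\Rwl}{R^{\mathrm{wl}}}
\newcommand*{\Ras}{R^{\mathrm{ASRI}}}

\begin{document}

\title{Time Reversal and Efficient Integrators for\\
L\'evy-driven Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Curry, Ebrahimi--Fard, Malham
and Wiese on stochastic differential systems driven by L\'evy processes.
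The theorem says that, at every order, the leading mean-square error of the
antisymmetric sign reverse integrator is at most that of the stochastic
Taylor scheme, and that at half-integer orders no reversal-symmetric
perturbation reduces it. We deduce both statements from the fact that
independent, identically distributed increments can be listed backwards
without changing their law. The argument needs no product formula for
iterated integrals, and it applies equally to every $L^p$-norm.
\end{abstract}

\section{Introduction}
We are concerned with the strong approximation of It\^o systems in $\R^N$ of
the form
\begin{equation}\label{eq:sde}
y_t=y_0+\sum_{i=0}^d\int_0^t V_i(y_s)\,\rd W^i_s
+\sum_{i=d+1}^{\ell}\int_0^t V_i(y_{s-})\,\rd J^i_s .
\end{equation}
Here $W^0_t=t$. The Wiener processes $W^1,\ldots,W^d$ and the purely
discontinuous L\'evy martingales $J^{d+1},\ldots,J^\ell$ are independent and
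have moments of all orders. The stochastic Taylor expansion writes $y_t$ as a
sum over words $w$ of iterated integrals $I_w$ multiplied by vectors $\Vb_w$.
If we keep the words of length $|w|\leq n$, the leading order remainder is
\begin{equation*}
\Rwl=\sum_{|w|=n+1}I_w\Vb_w .
\end{equation*}
Curry, Ebrahimi--Fard, Malham \& Wiese~\cite{CEMW} introduced the
antisymmetric sign reverse integrator, for which the corresponding remainder is
\begin{equation*}
\Ras=\sum_{|w|=n+1}\tfrac12\bigl(I_w-(-1)^{n+1}I_{\bar w}\bigr)\Vb_w ,
\end{equation*}
where $\bar w$ is $w$ read backwards. Their main theorem says that this
integrator is \emph{efficient}, meaning that $\|\Ras\|_{L^2}\leq\|\Rwl\|_{L^2}$
for all $n$, all vector fields and all data. It also says that for odd $n$ the
integrator is \emph{optimal} among its reversal-symmetric perturbations. Our
aim is to prove this theorem as simply as we can. There are three steps.

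\emph{Step (1).} We approximate each $I_w$ by its Riemann sum on a uniform
grid. This is the only analytic step, and it uses just the It\^o isometry and
the Cauchy--Schwarz inequality.

\emph{Step (2).} We list the increments on the grid in the opposite order. This
preserves their law and turns the sum for $w$ into the sum for $\bar w$. Hence
reversing all the words in a series of iterated integrals does not change the
law of that series.

\emph{Step (3).} We write $\Rwl=\Ras+C$. Reversal fixes one of the two summands
and changes the sign of the other. Thus $\Ras+C$ and $\Ras-C$ have the same
norm, which cannot be less than the norm of their midpoint $\Ras$. This is
efficiency. With the perturbation in place of $C$, it is optimality.

Efficient integrators of all orders originate with Malham \&
Wiese~\cite{MW}, who treated Stratonovich equations without drift.
Ebrahimi--Fard, Lundervold, Malham, Munthe--Kaas \& Wiese~\cite{ELMMW} included
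drift and considered optimality. The splitting in Step~(3) is taken from these
papers and from \cite{CEMW}, as is the insight that what matters is the
invariance of second moments under reversal of words. Our proof differs in how
that invariance is obtained. In \cite[Lemma~4.3]{MW} and \cite{ELMMW} it comes
from Stratonovich-to-It\^o conversion and explicit moment formulae. In
\cite{CEMW} it comes from the identification of the algebra of iterated
integrals with a quasi-shuffle algebra~\cite{CEMW14}, the result of Hoffman \&
Ihara~\cite{HI} that reversal is an automorphism of that algebra, and the
evaluation of the expectation of each word. The errors are then compared through
an inner product on endomorphisms. We need none of these ingredients, because we
never expand a product of iterated integrals or evaluate a mixed moment.

Time reversal itself is a classical tool; for L\'evy processes see Jacod \&
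Protter~\cite{JP}. Its effect on the iterated integrals of a smooth path is
described in Chevyrev \& Kormilitzin~\cite{CK}, and a recent use for Brownian
iterated integrals appears in Abi Jaber, Attal \& Sotnikov~\cite{AAS}. The
closest relative of Step~(2) in numerical analysis is the antithetic method of
Giles \& Szpruch~\cite{GS}, who exchange Brownian increments in order to change
the sign of the L\'evy area. The sums in Step~(1) are standard, and are studied
systematically by Diehl, Ebrahimi--Fard \& Tapia~\cite{DET}. We claim no novelty
for these tools, only for their use to prove the theorem at hand.

To summarize, in this paper we:
\begin{enumerate}
\item Show directly that reversal of words preserves the law of any convergent
series of iterated integrals (Lemma~\ref{lem:rev});
\item Deduce efficiency and optimality from a single identity, allowing infinite
alphabets and random initial data (Theorem~\ref{th:main});
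\item Observe that the same argument covers all even convex measures of error
(Remark~\ref{rmk:convex}).
\end{enumerate}
The definitions are in \S\ref{sec:def}, the whole proof is in
\S\S\ref{sec:rev}--\ref{sec:main}, and we close with two examples in
\S\ref{sec:ex}.

\section{Stochastic Taylor expansions and direct schemes}\label{sec:def}
We work on a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_s)_{s\geq0},\mathbb P)$ satisfying the usual
hypotheses, on which the driving processes jointly form an
$(\mathcal F_s)$-L\'evy process and $y_0$ is $\mathcal F_0$-measurable. We fix a
time step $t>0$ and a truncation level $n\geq1$, and write $\|\cdot\|$ for the
$L^2$-norm.

\begin{definition}[Extended driving processes]
Let $\rho^i$ be the L\'evy measure of $J^i$ and $\bar Q^i$ its compensated jump
measure. The family $(X^a)_{a\in\Ab}$ consists of $X^0_s=s$, the Wiener
processes, the $J^i$, and any selection of the compensated power brackets
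\begin{equation*}
\int_0^s\!\int_\R v^p\,\bar Q^i(\rd v,\rd r),\qquad p\geq2 .
\end{equation*}
The countable index set $\Ab$ is the alphabet.
\end{definition}

Taking $p=1$ in this formula gives $J^i$ itself. We use two properties of the
family.
\begin{itemize}
\item[(P1)] For $a\neq0$, $X^a$ is a square-integrable martingale with
predictable quadratic variation $c_as$. Indeed $c_a=1$ for a Wiener process,
and otherwise $c_a=\int v^{2p}\rho^i(\rd v)<\infty$.
\item[(P2)] For $h>0$, the increments
$\Delta_k=(X^a_{kh}-X^a_{(k-1)h})_{a\in\Ab}$, $k\geq1$, form an independent,
identically distributed sequence, which is independent of $\mathcal F_0$. Indeed
each $\Delta_k$ is the same function of the increments of the driving L\'evy
process over the $k$th interval.
\end{itemize}
The components $\Delta_k^a$ of a single increment need not be independent of one
another.

\begin{definition}[Iterated integrals and separated expansion]
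For the empty word set $I_\emptyset=1$, and for a word $w$ and a letter $a$ set
\begin{equation*}
I_{wa}(s)\coloneqq\int_0^sI_w(r-)\,\rd X^a_r .
\end{equation*}
We abbreviate $I_w(t)$ to $I_w$, and extend $w\mapsto I_w$ linearly to the space
$\R\langle\Ab\rangle$ of finite linear combinations of words. A separated
stochastic Taylor expansion for \eqref{eq:sde} has the form
$y_t=\sum_wI_w\Vb_w$ with $\Vb_w=\tilde V_w(y_0)$, where the functions
$\tilde V_w\colon\R^N\to\R^N$ are built from the vector fields and their
derivatives.
\end{definition}

All we use about the vectors $\Vb_w$ is that they are $\mathcal F_0$-measurable.
When $\Ab$ is infinite, a sum over the words of a given length means the limit in
probability of its partial sums along a fixed exhausting sequence of finite sets.
This includes both almost sure and mean-square convergence.

\begin{definition}[Direct schemes and leading order remainders]\label{def:direct}
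The direct scheme at level $n$ associated with a linear map $F$ on
$\R\langle\Ab\rangle$, and its leading order remainder, are
\begin{equation*}
\hat y^F\coloneqq\sum_{|w|\leq n}I_w\Vb_w+\sum_{|w|=n+1}I_{w-F(w)}\Vb_w
\qquad\text{and}\qquad
R^F\coloneqq\sum_{|w|=n+1}I_{F(w)}\Vb_w .
\end{equation*}
They are defined whenever these series converge.
\end{definition}

Thus $y_t-\hat y^F=R^F+\tau$, where the tail $\tau=\sum_{|w|\geq n+2}I_w\Vb_w$ is
the same for every $F$.

\begin{definition}[The three integrators]
For $w=a_1\ldots a_m$ put $\bar w=a_m\ldots a_1$, and define linear maps by
$|S|(w)=\bar w$ and $S(w)=(-1)^{|w|}\bar w$. Following \cite{CEMW}, we consider:
\begin{enumerate}
\item[(i)] The stochastic Taylor scheme truncated by word length, $F=\id$, with
remainder $\Rwl$;
\item[(ii)] The antisymmetric sign reverse integrator, $F=\frac12(\id-S)$, with
remainder $\Ras$;
\item[(iii)] Its perturbations $F=\frac12(\id-S)+\epsilon Z$, with remainders
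$\Ras+\epsilon R^Z$. Here $\epsilon\in\R$, and $Z$ is any linear map for which
$R^Z$ is defined and $|S|\circ Z=Z$ on words of length $n+1$. The words
occurring in $Z(w)$ may have any length.
\end{enumerate}
\end{definition}

\begin{remark}[Origin of the direct scheme]
Definition~\ref{def:direct} is the direct map-truncate-invert scheme of
\cite[\S5]{CEMW}, normalized so that the map has leading coefficient one. Our
proof does not depend on its motivation, which in case (ii) is as follows.
Multiply formal series by shuffling left factors and concatenating right
factors. Then $\Phi=\sum w\otimes w$ has inverse $\sum S(w)\otimes w$; see
Reutenauer~\cite[Chapter~1]{Reu}. We can recover $\Phi$ from
$\psi=\frac12(\Phi-\Phi^{-1})=\sum F(w)\otimes w$ by
$\Phi=\psi+\sqrt{1+\psi^2}$. As $\psi$ has no constant term, truncating it at
length $n$ leaves the square root unchanged through length $n+1$. To that order,
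the only loss is the length $n+1$ part of $\psi$, which gives $R^F$.
\end{remark}

\section{Iterated sums and time reversal}\label{sec:rev}
We divide $[0,t]$ into $M$ intervals of length $h=t/M$. For a word
$w=a_1\ldots a_m$ and $0\leq k\leq M$ we set
\begin{equation*}
\Sigma_w(k)\coloneqq\sum_{1\leq k_1<\cdots<k_m\leq k}
\Delta^{a_1}_{k_1}\cdots\Delta^{a_m}_{k_m},
\qquad \Sigma_\emptyset(k)\coloneqq1 .
\end{equation*}
We begin with the familiar convergence of these Riemann sums.

\begin{lemma}[Convergence of iterated sums]\label{lem:sums}
For each word $w$ we have
$\max_{k\leq M}\|\Sigma_w(k)-I_w(kh)\|=\mathcal O(h^{1/2})$ as $M\to\infty$.
\end{lemma}

\begin{proof}
For predictable $H$ and $0\leq r\leq s\leq t$ we have
\begin{equation}\label{eq:ito}
\Bigl\|\int_r^sH_u\,\rd X^a_u\Bigr\|^2\leq c_a\int_r^s\|H_u\|^2\,\rd u .
\end{equation}
For $a\neq0$ this is the It\^o isometry, by (P1). For $a=0$ it is the
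Cauchy--Schwarz inequality, with $c_0\coloneqq t$. Left limits may be ignored on
the right-hand side, since a c\`adl\`ag path has only countably many jumps.
Induction on $|w|$ using \eqref{eq:ito} shows that $\|I_w(s)\|$ is bounded on
$[0,t]$ and that $\|I_w(s)-I_w(r)\|\leq L_w(s-r)^{1/2}$ for a constant $L_w$.

The lemma is trivial for the empty word. Suppose it holds for $w$, and put
$H_u=\Sigma_w(j-1)$ for $(j-1)h<u\leq jh$. Then
$\|H_u-I_w(u)\|=\mathcal O(h^{1/2})$ uniformly in $u$, by the hypothesis and the
preceding bound. Since $\Sigma_{wa}(k)=\sum_{j=1}^k\Sigma_w(j-1)\Delta^a_j$, we
have
\begin{equation*}
\Sigma_{wa}(k)-I_{wa}(kh)=\int_0^{kh}\bigl(H_u-I_w(u-)\bigr)\,\rd X^a_u ,
\end{equation*}
and \eqref{eq:ito} gives the lemma for $wa$.
\end{proof}

Let $\mathcal H$ be the space of limits in probability of finite sums
$\sum_wI_w\xi_w$, where the $\xi_w$ are $\mathcal F_0$-measurable random vectors
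in $\R^N$. It contains all the remainders $R^F$.

\begin{lemma}[Reversal preserves laws]\label{lem:rev}
There is a linear involution $U$ of $\mathcal H$, continuous for convergence in
probability, such that $U(I_w\xi)=I_{\bar w}\xi$ for all words $w$ and
$\mathcal F_0$-measurable $\xi$, and such that $UY$ has the same law as $Y$ for
every $Y\in\mathcal H$.
\end{lemma}

\begin{proof}
Take a finite sum $Y=\sum I_w\xi_w$ and put $\bar Y=\sum I_{\bar w}\xi_w$.
Replace $(\Delta_1,\ldots,\Delta_M)$ by $(\Delta_M,\ldots,\Delta_1)$. By (P2)
this preserves the joint law of the increments and the $\xi_w$. It turns
$\Sigma_w(M)$ into
\begin{equation*}
\sum_{M\geq k_1>\cdots>k_m\geq1}\Delta^{a_1}_{k_1}\cdots\Delta^{a_m}_{k_m}
=\Sigma_{\bar w}(M).
\end{equation*}
Hence $\sum\Sigma_w(M)\xi_w$ and $\sum\Sigma_{\bar w}(M)\xi_w$ have the same law.
By Lemma~\ref{lem:sums} they converge in probability to $Y$ and $\bar Y$, which
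therefore have the same law too.

In particular $Y=0$ implies $\bar Y=0$, so $UY\coloneqq\bar Y$ is a well-defined
linear involution on finite sums. It preserves $E(|Y-Y'|\wedge1)$, which is a
complete metric for convergence in probability, and so it extends continuously
to $\mathcal H$. Linearity, the identity $U^2=\id$ and equality in law all pass
to the limit.
\end{proof}

\section{Efficiency and optimality}\label{sec:main}
We can now prove the main theorem of \cite{CEMW}. That theorem assumes that the
Taylor schemes converge in mean square to all orders. Of this assumption we
retain only that $\Rwl$, the difference of two consecutive Taylor
approximations, is defined and square-integrable.

\begin{theorem}[Efficiency and optimality of the antisymmetric sign reverse
integrator]\label{th:main}
Suppose that \eqref{eq:sde} has a separated stochastic Taylor expansion with
$\Rwl\in L^2$. Then the series $\Ras$ converges, and the following hold whatever
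the vector fields and initial data.

\smallskip\noindent
(a) For every $n$ we have
\begin{equation*}
\|\Ras\|^2=\|\Rwl\|^2-\|\Rwl-\Ras\|^2\leq\|\Rwl\|^2 .
\end{equation*}

\noindent
(b) For odd $n$ and every perturbation $\epsilon Z$ with $|S|\circ Z=Z$ on words
of length $n+1$, we have
\begin{equation*}
\|\Ras+\epsilon R^Z\|^2=\|\Ras\|^2+\|\epsilon R^Z\|^2 .
\end{equation*}
Hence the difference $\|\Ras+\epsilon R^Z\|^2-\|\Rwl\|^2$ is smallest, and the
gain over the Taylor scheme largest, when the perturbation is zero.
\end{theorem}

\begin{proof}
Put $\sigma=(-1)^{n+1}$, so that $I_{S(w)}\Vb_w=\sigma\,U(I_w\Vb_w)$ when
$|w|=n+1$. Applying $U$ to the partial sums of $\Rwl$, we see that $\Ras$
converges and that
\begin{equation*}
R\coloneqq\Ras=\tfrac12\bigl(\Rwl-\sigma U\Rwl\bigr),
\qquad
C\coloneqq\Rwl-\Ras=\tfrac12\bigl(\Rwl+\sigma U\Rwl\bigr).
\end{equation*}
By Lemma~\ref{lem:rev} both lie in $L^2$, and they satisfy $UR=-\sigma R$ and
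$UC=\sigma C$.

Now let $P\in\mathcal H$ satisfy $UP=\sigma P$. Then $U(R+P)=-\sigma(R-P)$, so
$\|R+P\|=\|R-P\|$ by Lemma~\ref{lem:rev}. Taking expectations in
$|R+P|^2+|R-P|^2=2|R|^2+2|P|^2$ gives
\begin{equation}\label{eq:pyth}
\|R+P\|^2=\|R\|^2+\|P\|^2 ,
\end{equation}
where both sides are infinite if $P\notin L^2$. The choice $P=C$ proves (a). If
$n$ is odd then $\sigma=1$, and the condition $|S|\circ Z=Z$ implies that $U$
fixes every term $I_{Z(w)}\Vb_w$ of $R^Z$. We may therefore choose
$P=\epsilon R^Z$, which proves (b).
\end{proof}

\begin{remark}[Meaning of leading order]
As in \cite{CEMW}, the theorem compares the contributions of the words of length
$n+1$. For the full local errors $\Rwl+\tau$ and $\Ras+\tau$, part (a) gives
\begin{equation*}
\|\Rwl+\tau\|^2-\|\Ras+\tau\|^2=\|C\|^2+2E(C\cdot\tau),
\qquad \|C\|\leq\|\Rwl\| .
\end{equation*}
Under the usual local Taylor estimates $\|\Rwl\|=\mathcal O(t^{(n+1)/2})$ and
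$\|\tau\|=\mathcal O(t^{(n+2)/2})$, the cross term is $\mathcal O(t^{n+3/2})$. It
therefore does not affect the comparison at order $t^{n+1}$.
\end{remark}

\begin{remark}[Other measures of error]\label{rmk:convex}
Let $\phi\colon\R^N\to[0,\infty)$ be convex and even, and let $R$ and $P$ be as
in \eqref{eq:pyth}. Since $R+P$ and $-\sigma(R-P)$ have the same law, we have
\begin{equation*}
E\phi(R)\leq\tfrac12E\phi(R+P)+\tfrac12E\phi(R-P)=E\phi(R+P).
\end{equation*}
Thus $E\phi(\Ras)\leq E\phi(\Rwl)$ for all $n$, and
$E\phi(\Ras)\leq E\phi(\Ras+\epsilon R^Z)$ for odd $n$. In particular both
comparisons of the length $n+1$ remainders hold in $L^p$ for every $p\geq1$.
\end{remark}

\begin{remark}[Even truncation levels]
For even $n$ we have $\sigma=-1$. The same proof then gives optimality against
perturbations satisfying $|S|\circ Z=-Z$ on words of length $n+1$.
\end{remark}

\section{Example integrators}\label{sec:ex}
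Our first example makes the symmetry explicit at the lowest order. The second
shows that the theorem is sharp.

\begin{example}
Let $n=1$. The It\^o product rule gives
$I_{ab}+I_{ba}=X^a_tX^b_t-[X^a,X^b]_t$, so the antisymmetric sign reverse
integrator is
\begin{equation*}
y_0+\sum_aX^a_t\Vb_a
+\tfrac12\sum_{a,b}\bigl(X^a_tX^b_t-[X^a,X^b]_t\bigr)\Vb_{ab},
\end{equation*}
and $\Ras=\frac12\sum_{a,b}(I_{ab}-I_{ba})\Vb_{ab}$. The terms added to the
Taylor scheme involve only total increments and covariations, which do not
depend on the direction of time. The remainder consists of L\'evy areas, which
change sign when time is reversed.
\end{example}

\begin{example}
Consider the scalar equation $\rd y_t=y_t\,\rd W^1_t$ with $y_0=1$. Here $\Vb_w=1$
if $w$ contains only the letter $1$, and $\Vb_w=0$ otherwise. So
$\Rwl=I_{1\ldots1}$ is non-zero and is fixed by $U$. For odd $n$ we get $\Ras=0$.
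For even $n$ we get $\Ras=\Rwl$, so equality can occur in
Theorem~\ref{th:main}(a). In the even case the perturbation
$Z=\frac12(\id+|S|)$ satisfies $|S|\circ Z=Z$ and produces the remainder
$(1+\epsilon)\Rwl$, which vanishes at $\epsilon=-1$. The restriction to odd $n$
in Theorem~\ref{th:main}(b) is therefore necessary.
\end{example}

\end{document}
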